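# Purely Universal Abelian $p$-Groups in $\aleph_1$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Kojman and Shelah proved that for $n\ge 2$ a purely universal separable $p$-group of cardinality $\aleph_n$ exists exactly when $2^{\aleph_0}\le\aleph_n$. We settle the remaining case $n=1$, where this equivalence turns out to be independent of ZFC. It follows from Martin's Axiom. On the other hand, by forcing pure embeddings into a non-meager group we obtain:

**Theorem**: It is consistent that $2^{\aleph_0}=\aleph_2$ and that for every prime $p$ there is a purely universal separable $p$-group in $\aleph_1$, and even in every infinite cardinal.

## §0 Introduction

All groups below are abelian, and $p$ is a prime. A $p$-group $A$ is **separable** if $p^\omega A=\bigcap_n p^nA$ is zero. The **height** of a nonzero $a\in A$ is then the $n$ with $a\in p^nA\setminus p^{n+1}A$. An embedding $T:A\to G$ of $p$-groups is **pure** if $T(a)\in p^nG$ implies $a\in p^nA$. A member of a class of groups is **purely universal in $\lambda$** if it has cardinality $\lambda$ and every member of cardinality at most $\lambda$ embeds purely into it.

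Kojman and Shelah [KjSh 455] showed that for $n\ge2$ there is a purely universal separable $p$-group in $\aleph_n$ iff $2^{\aleph_0}\le\aleph_n$. Their "if" direction also covers $n=1$. Their "only if" direction uses club guessing, which ZFC does not provide on $\aleph_1$. We determine whether that direction extends to $n=1$, that is, whether a purely universal group in $\aleph_1$ implies CH.

It does not. In a model of $2^{\aleph_0}=\aleph_2$, a torsion-complete group of the ground model remains purely universal in $\aleph_1$ (Theorem 3.2). That model has purely universal $p$-groups in all infinite cardinals (Corollary 3.3), and by the theorem of Kojman and Shelah no larger continuum is compatible with this. In the opposite direction, there is no purely universal group in $\aleph_1$ when the evasion number exceeds $\aleph_1$, and in particular under MA + ¬CH (Theorem 3.5).

The closest earlier work is on Problem 5.1 of Fuchs [Fu2, p. 181], which asks for the cardinals carrying a purely universal $p$-group. Mazari-Armida [Ma] transferred the result for $n\ge2$ to the class of all $p$-groups. He showed that in $\aleph_1$ a purely universal group exists under CH and does not exist under $\clubsuit$ + ¬CH [Ma, Lemma 3.10]. Herzog and Mazari-Armida [HM] found one in $\aleph_0$. Shelah has consistency results below the continuum in [Sh 552, §4], discussed also in [Sh 622], but these concern embeddings which need not be pure. To our knowledge, no model of ¬CH with a purely universal $p$-group in $\aleph_1$ was known.

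Several ingredients of the proof are borrowed. Embedding structures generically into a set which is kept non-meager goes back to Shelah's universal linear order [Sh 100]; see also [ShSt]. Our conditions include a variant of Baumgartner's finite approximations to a club [Ba], and side conditions in the style of Todorčević [To]. The distances from an element to the terms of a filtration, which our conditions must preserve, underlie the invariants of [KjSh 455]. The new work is an amalgamation of finitely many values of a pure embedding which preserves these distances.

Section 1 contains the algebra of finite approximations to a pure embedding. Section 2 constructs the forcing which embeds one group. Section 3 iterates this forcing and proves the non-existence theorem. For groups we refer to [Fu], and for proper forcing to [Sh-f]. Stronger conditions are smaller.

We begin by noting that the problem of Fuchs and that of Kojman and Shelah are the same.

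**0.1 Lemma**: For infinite $\lambda$, there is a purely universal $p$-group in $\lambda$ iff there is a purely universal separable $p$-group in $\lambda$.

*Proof*: Let $U$ be purely universal among separable $p$-groups, and let $D=\bigoplus_\lambda Z(p^\infty)$. A $p$-group $A$ with $|A|\le\lambda$ has an embedding $j$ into $D$. The map $a\mapsto(a+p^\omega A,\,j(a))$ embeds $A$ purely into $(A/p^\omega A)\oplus D$, and $A/p^\omega A$ is separable. So $U\oplus D$ is purely universal.

Conversely, let $G$ be a purely universal $p$-group. If $A$ is separable and $T:A\to G$ is a pure embedding, then $T$ followed by $G\to G/p^\omega G$ preserves heights, and so is a pure embedding. Hence $G/p^\omega G$ is purely universal among separable $p$-groups. $\square_{0.1}$

## §1 Faithful approximations to a pure embedding

In this section and the next, $A$ is a fixed separable $p$-group of cardinality $\aleph_1$, and a "limit ordinal" is a nonzero countable one.

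**1.1 Definition**: For $n<\omega$, let $B_n$ be the free $\mathbb Z/p^{n+1}$-module with a basis indexed by $\omega_1$. Let $B_n^\eta$ be the span of the basis elements with index below $\eta$. Let $\bar B$ be the torsion subgroup of $\prod_nB_n$. For a limit ordinal $\varepsilon$ and $w\in\bar B$, put
$$Y(\varepsilon,w)=\prod_n\{b\in B_n^\varepsilon: pb=w(n)\}\subseteq\bar B,$$
with the product of the discrete topologies.

Each factor of $Y(\varepsilon,w)$ is empty or countably infinite. If $y\in p^{n+1}\bar B$ then $y(n)=0$, so every subgroup of $\bar B$ is separable.

Write $A$ as the union of a continuous increasing chain $\langle A_\alpha:\alpha<\omega_1\rangle$ of subgroups, with $A_0=0$ and $|A_{\alpha+1}/A_\alpha|=p$. Let $\overline{A_\eta}=\bigcap_n(A_\eta+p^nA)$; thus $\overline{A_0}=0$. Let $\gamma(a)$ be the least $\eta$ with $a\in\overline{A_\eta}$. Choose $x_\alpha\in A_{\alpha+1}\setminus A_\alpha$ so that $\gamma_\alpha=\gamma(x_\alpha)$ is as small as possible. Then $0<\gamma_\alpha\le\alpha+1$.

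**1.2 Definition**: Each $a\in A$ has a unique normal form as a finite sum $\sum k_\alpha x_\alpha$ with $0\le k_\alpha<p$. Let $\operatorname{supp}(a)=\{\alpha:k_\alpha\ne0\}$. A finite set $u\subseteq\omega_1$ is **closed** if $\operatorname{supp}(px_\alpha)\subseteq u$ for all $\alpha\in u$. Let $F_u=\langle x_\alpha:\alpha\in u\rangle$.

Note that $\operatorname{supp}(px_\alpha)\subseteq\alpha$.

**1.3 Lemma**:

1. If $u$ is closed and $a\in F_u$, then $\operatorname{supp}(a)\subseteq u$.
2. If $a\in\overline{A_\eta}$ and $\alpha\in\operatorname{supp}(a)$, then $x_\alpha\in\overline{A_\eta}$.

*Proof*: (1) Use induction on $|u|$. If $\alpha=\max u$, then $u\setminus\{\alpha\}$ is closed and $px_\alpha\in F_{u\setminus\{\alpha\}}$. So $a=a'+kx_\alpha$ with $a'\in F_{u\setminus\{\alpha\}}$ and $0\le k<p$.

(2) Use induction on the size of the support. Let $\xi=\max\operatorname{supp}(a)$. Then $a\in A_{\xi+1}\setminus A_\xi$, so $\gamma_\xi\le\gamma(a)\le\eta$. Hence both $x_\xi$ and $a-k_\xi x_\xi$ lie in $\overline{A_\eta}$. $\square_{1.3}$

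We shall build a map from $A$ into $\bar B$ one coordinate at a time. In what follows, $e$ and $e'$ are finite sets of limit ordinals.

**1.4 Definition**: A finite subgroup $R\le A\oplus B_n$ is **$e$-faithful** if for every $\eta\in e\cup\{0\}$ and every $(a,b)\in R$ with $a\in A_\eta+p^nA$,
$$b\in B_n^\eta\iff a\in A_\eta+p^{n+1}A.\tag{$*$}$$

The following facts are immediate.

- (F1) Faithfulness passes to subgroups of $R$ and to subsets of $e$.
- (F2) It depends only on the image of $R$ in $(A/p^{n+1}A)\oplus B_n$.
- (F3) If $R\le A_\eta\oplus B_n^\eta$, then $(*)$ holds at $\eta$.
- (F4) A faithful $R$ is the graph of a homomorphism, by $(*)$ at $\eta=0$.

**1.5 Lemma**: If $R\le A\oplus B_n$ is $e$-faithful and $x\in A$, then $R+\langle(x,b)\rangle$ is $e$-faithful for some $b\in B_n$.

*Proof*: Let $0=\eta_0<\dots<\eta_m$ list $e\cup\{0\}$, and let $\eta_{m+1}=\omega_1$. Write $B_n=\bigoplus_{j\le m}W_j$, where $W_j$ is spanned by the basis elements with index in $[\eta_j,\eta_{j+1})$. Each $W_j$ is free of infinite rank, and is an injective $\mathbb Z/p^{n+1}$-module. Put $K_j=A_{\eta_j}+p^{n+1}A$.

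Let $R$ be the graph of $g:L\to B_n$, with components $g_j:L\to W_j$, and let $L'=L+\langle x\rangle$. By $(*)$, $g_j$ vanishes on $L\cap K_j$. By injectivity, $g_j$ extends to a homomorphism $h_j:L'\to W_j$ which vanishes on $L'\cap K_j$. Choose also $\theta_j:L'\to W_j$ with kernel exactly $L'\cap(L+K_j)$, whose range uses only basis elements not occurring in the range of $h_j$. Then $g'=\sum_j(h_j+\theta_j)$ extends $g$. We verify $(*)$ at $\eta_i$ for its graph.

If $a\in L'\cap K_i$, then $h_j(a)=\theta_j(a)=0$ for all $j\ge i$, so $g'(a)\in B_n^{\eta_i}$.

Conversely, let $a\in L'\cap(A_{\eta_i}+p^nA)$ and $g'(a)\in B_n^{\eta_i}$. Then $h_i(a)+\theta_i(a)=0$, and therefore $\theta_i(a)=0$. So $a=a_0+a_1$ with $a_0\in L$ and $a_1\in L'\cap K_i$. Now $a_0\in A_{\eta_i}+p^nA$ and $g(a_0)=g'(a)-g'(a_1)\in B_n^{\eta_i}$. Since $R$ is faithful, $a_0\in K_i$, and so $a\in K_i$. Thus $b=g'(x)$ works. $\square_{1.5}$

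**1.6 Lemma**: Let $R\le A\oplus B_n$ be $e$-faithful and let $\delta\in e$. There is a finite $R^*\le A_\delta\oplus B_n^\delta$ such that:

1. $R+R^*$ is $e$-faithful.
2. If $e\cap\delta\subseteq e'\subseteq\delta$, $R'$ is $e'$-faithful and $R^*\le R'\le A_\delta\oplus B_n^\delta$, then $R+R'$ is $(e\cup e')$-faithful.

*Proof*: For each $(a,b)\in R$ with $a\in A_\delta+p^{n+1}A$, choose $a^*\in A_\delta$ with $a-a^*\in p^{n+1}A$. By $(*)$, $b\in B_n^\delta$. Let $R^*$ be generated by these pairs $(a^*,b)$. Then (1) holds by (F2).

For (2), let $(a,b)\in R$, $(a',b')\in R'$ and $\eta\in e\cup e'\cup\{0\}$, with $a+a'\in A_\eta+p^nA$. If $\eta\ge\delta$, then $\eta\in e$ and $(a',b')\in A_\eta\oplus B_n^\eta$. So $(*)$ for the sum follows from $(*)$ for $(a,b)$.

Suppose $\eta<\delta$. Then $\eta\in e'\cup\{0\}$ and $a\in A_\delta+p^nA$. If $a\notin A_\delta+p^{n+1}A$, then $b\notin B_n^\delta$, and both sides of $(*)$ are false for the sum. Otherwise $(a^*+a',b+b')\in R'$ and $a^*+a'\equiv a+a'\pmod{p^{n+1}A}$, so $(*)$ follows from the faithfulness of $R'$. $\square_{1.6}$

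The next lemma says that faithfulness in all coordinates at once is an open demand on the image of one more generator.

**1.7 Lemma**: Let $u$ and $u\cup\{\alpha\}$ be closed, with $\alpha\notin u$, and let $y_\xi\in\bar B$ for $\xi\in u$. For each $n$ let $R_n\le A\oplus B_n$ be $e$-faithful and contain the pairs $(x_\xi,y_\xi(n))$, $\xi\in u$. Assume that these pairs generate $R_n$ for all but finitely many $n$, and that $\varepsilon=\min(e\setminus\gamma_\alpha)$ exists. Let $px_\alpha=\sum k_\xi x_\xi$ be the normal form, and put $w=\sum k_\xi y_\xi$ and
$$Z_n=\{b\in B_n:R_n+\langle(x_\alpha,b)\rangle\text{ is $e$-faithful}\}.$$
Then $\prod_nZ_n$ is a nonempty open subset of $Y(\varepsilon,w)$.

*Proof*: Each $Z_n$ is nonempty by 1.5. Let $b\in Z_n$. Since $(px_\alpha,w(n))\in R_n$, (F4) gives $pb=w(n)$. Since $x_\alpha\in\overline{A_\varepsilon}$, $(*)$ gives $b\in B_n^\varepsilon$. So $Z_n$ is contained in the $n$-th factor of $Y(\varepsilon,w)$. It suffices to show that it equals this factor for all large $n$.

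The group $F=F_{u\cup\{\alpha\}}$ is finite. So for all large $n$, $R_n$ is generated by the given pairs and
$$F\cap(A_\eta+p^nA)\subseteq\overline{A_\eta}\qquad\text{for all }\eta\in e\cup\{0\}.$$
Fix such an $n$, and let $b\in B_n^\varepsilon$ satisfy $pb=w(n)$. Then $p(x_\alpha,b)\in R_n$. So an element of $R_n+\langle(x_\alpha,b)\rangle$ outside $R_n$ has the form $(a+kx_\alpha,\,c+kb)$, with $(a,c)\in R_n$, $a\in F_u$ and $0<k<p$.

Suppose that $a+kx_\alpha\in A_\eta+p^nA$, where $\eta\in e\cup\{0\}$. Then $a+kx_\alpha\in\overline{A_\eta}$. By 1.3(1), $\alpha$ is in the support of this element, so by 1.3(2) both $x_\alpha$ and $a$ lie in $\overline{A_\eta}$. It follows that $\eta\ge\gamma_\alpha>0$, whence $\eta\ge\varepsilon$ and $b\in B_n^\eta$. Also $c\in B_n^\eta$, as $R_n$ is faithful. Both sides of $(*)$ are therefore true, and $b\in Z_n$. $\square_{1.7}$

## §2 Forcing a pure embedding into a large group

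**2.1 Definition**: A subgroup $U\le\bar B$ is **large** if for every $w\in U$, every limit ordinal $\varepsilon$ and every nonempty open $Z\subseteq Y(\varepsilon,w)$, the set $U\cap Z$ is non-meager in $Y(\varepsilon,w)$.

**2.2 Definition**: A forcing $P$ is **Cohen-preserving** if the following holds for all sufficiently large $\chi$. Let $M\prec H(\chi)$ be countable with $P\in M$, let $r\in P\cap M$, and let $c\in\omega^\omega$ be Cohen over $M$. Then some $(M,P)$-generic $q\le r$ forces that $c$ is Cohen over $M[\dot G]$.

**2.3 Theorem**: Assume CH, and let $U\le\bar B$ be large. There is a Cohen-preserving forcing $Q$ of cardinality at most $\aleph_1$ which adds a pure embedding of $A$ into $U$.

The proof occupies the rest of this section.

### a. The conditions

We may assume that the elements of $A$ and of the $B_n$ are hereditarily countable. Using CH, fix a continuous increasing chain $\langle N_\xi:\xi<\omega_1\rangle$ of countable elementary submodels of $H(\aleph_2)$ such that:

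- $A$, $U$ and the sequences $\langle A_\alpha\rangle$, $\langle x_\alpha\rangle$, $\langle B_n^\eta\rangle$ belong to $N_0$;
- $\langle N_\zeta:\zeta\le\xi\rangle\in N_{\xi+1}$ for all $\xi$;
- the union $N_{\omega_1}$ of the chain contains $H(\aleph_1)$.

Let $C=\{\delta<\omega_1:N_\delta\cap\omega_1=\delta\}$. If $\zeta=N_\xi\cap\omega_1$, then $A\cap N_\xi=A_\zeta$ and $B_n\cap N_\xi=B_n^\zeta$.

For $Y=Y(\varepsilon,w)\in N_\xi$, call $y\in Y$ **generic over $N_\xi$** if it lies in every dense open subset of $Y$ belonging to $N_\xi$. For such $y$,
$$\text{if $O\in N_\xi$ is open in $Y$ and $y\in\overline O$, then $y\in O$,}\tag{1}$$
because $O\cup(Y\setminus\overline O)$ is dense and open.

Conditions are made of **entries** of four kinds, tagged so that the kinds are disjoint:

- a **value** $(n,a,b)$, with $n<\omega$, $a\in A$ and $b\in B_n$;
- a **cut** $(\gamma,\varepsilon)$, with $\varepsilon$ a limit ordinal and $\gamma\le\varepsilon$;
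- an **assignment** $(\alpha,\beta,y)$, with $\alpha,\beta<\omega_1$ and $y\in U$;
- a **mark** $(\delta,\beta)$, with $\delta\in C$ and $\delta<\beta<\omega_1$.

The first coordinate of a cut, assignment or mark is its **position**. The coordinate $\beta$ of an assignment or mark is its **level**. An assignment determines the image of $x_\alpha$, whereas a value determines only one coordinate of the image of $a$.

For a finite set $q$ of entries, let $e_q$ be the set of second coordinates of its cuts. Let $R_n^q\le A\oplus B_n$ be generated by the pairs $(a,b)$ for the values $(n,a,b)\in q$, together with the pairs $(x_\alpha,y(n))$ for the assignments $(\alpha,\beta,y)\in q$.

**2.4 Definition**: $Q$ consists of the finite sets $q$ of entries which satisfy (C1)–(C4). It is ordered by reverse inclusion.

**(C1)** For every cut $(\gamma,\varepsilon)\in q$, $\varepsilon=\min(e_q\setminus\gamma)$.

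**(C2)** Every $R_n^q$ is $e_q$-faithful.

**(C3)** Distinct assignments of $q$ have distinct positions and distinct levels. For each assignment $(\alpha,\beta,y)\in q$, with $px_\alpha=\sum k_\xi x_\xi$ in normal form:

- (a) $q$ has a cut $(\gamma_\alpha,\varepsilon)$, and for each $\xi\in\operatorname{supp}(px_\alpha)$ it has an assignment $(\xi,\beta_\xi,y_\xi)$ with $\beta_\xi<\beta$;
- (b) $N_\beta$ contains $\alpha$, $\varepsilon$ and all assignments of $q$ of level below $\beta$;
- (c) $y$ is a point of $Y(\varepsilon,\sum k_\xi y_\xi)$ which is generic over $N_\beta$.

**(C4)** For each mark $(\delta,\beta)\in q$:

- (a) $(\delta,\delta)$ is a cut of $q$;
- (b) every cut, assignment or mark of $q$ with position below $\delta$ belongs to $N_\delta$;
- (c) every assignment of $q$ with position at least $\delta$ has level at least $\beta$.

Since $Q\subseteq H(\aleph_1)$, we have $|Q|\le\aleph_1$. For $\delta\in C\cup\{\omega_1\}$ put $Q_\delta=Q\cap N_\delta$. For $\delta\in C$, the set $Q_\delta$ is definable from $\langle N_\xi:\xi\le\delta\rangle$ and parameters in $N_0$. Hence $Q_\delta\in N_{\delta+1}$.

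**2.5 Lemma**: Let $(\delta,\beta)$ be a mark of $q\in Q$.

1. $q\cap N_\delta\in Q_\delta$, and $e_{q\cap N_\delta}=e_q\cap\delta$.
2. If $r\in Q_\delta$ and $r\supseteq q\cap N_\delta$, then $r\cup q$ satisfies (C1), (C3) and (C4).

*Proof*: By (C4)(b), a cut, assignment or mark of $q$ is in $N_\delta$ iff its position is below $\delta$. For $\alpha<\delta$ we have $\gamma_\alpha<\delta$ and $\operatorname{supp}(px_\alpha)\subseteq\delta$. Together with (F1), this gives (1).

For (2), all positions and levels in $r$ are below $\delta$, and $e_q\cap\delta\subseteq e_r\subseteq\delta$. All positions in $q\setminus N_\delta$ are at least $\delta$. This gives (C1).

The assignments in $q\setminus N_\delta$ have level at least $\beta>\delta$. So their levels exceed all levels in $r$, and the models at these levels contain every entry of $r$. This gives (C3), and also (C4) for the marks of $r$. Finally, a mark of $q\setminus N_\delta$ has position $\delta'\ge\delta$, and $r\subseteq N_\delta\subseteq N_{\delta'}$. So (C4) holds for it as well. $\square_{2.5}$

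### b. Amalgamation

By 1.6, each single coordinate of a condition can be reflected below a mark. A condition has room for only finitely many such reflections, and the genericity of the assigned elements takes care of the remaining coordinates.

**2.6 Lemma**: Let $(\delta,\beta)$ be a mark of $q\in Q$, and let $D\in N_\beta$ be a dense subset of $Q_\delta$. Then $r\cup q\in Q$ for some $r\in D$.

*Proof*: For each $n$, let $R_n^*$ be given by 1.6 for $R_n^q$, $e_q$ and $\delta$. Put
$$q_k=(q\cap N_\delta)\cup\{(n,a,b):n<k,\ (a,b)\in R_n^*\}.$$
By 2.5(1) and 1.6(1), $q_k\in Q_\delta$. The sets $D_k=\{r\in D:r\supseteq q_k\}$ are nonempty and decreasing, and each of them belongs to $N_\beta$. By 1.6(2),
$$\text{if $r\in D_k$ and $n<k$, then $R_n^r+R_n^q$ is $(e_r\cup e_q)$-faithful.}\tag{2}$$

List the assignments of $q\setminus N_\delta$ as $(\alpha_i,\beta_i,y_i)$ for $i<l$, with $\beta\le\beta_0<\beta_1<\cdots$. For $r\in D_0$ and $i\le l$, let
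$$R_n(r,i)=R_n^r+\langle(x_{\alpha_j},y_j(n)):j<i\rangle.$$
Say that $r$ **fits $i$** if $R_n(r,i)$ is $(e_r\cup e_q)$-faithful for every $n$.

**Claim**: For all $i\le l$ and all $k$, some $r\in D_k$ fits $i$.

We use induction on $i$, for all $k$ simultaneously. Every $r\in D_0$ fits $0$, by (F3), since the members of $e_q\setminus e_r$ are at least $\delta$.

Assume the claim for some $i<l$, and fix $k$. Let $Y=Y(\varepsilon,w)$ be the space in which $y_i$ is generic over $N_{\beta_i}$, as in (C3)(c). By (C3)(b), $Y\in N_{\beta_i}$. Let $O$ be the set of all $z\in Y$ for which there is an $r\in D_k$ such that
$$R_n(r,i)+\langle(x_{\alpha_i},z(n))\rangle\ \text{ is $(e_r\cup e_q)$-faithful for every $n$.}\tag{3}$$
We have to show that $y_i\in O$. By (1), it is enough to prove the following three statements.

*$O$ is open.* A witness $r$ to (3) fits $i$. Let $r\in D_k$ be any condition which fits $i$. By 2.5(2), $r\cup q$ satisfies (C1) and (C3). Hence $\varepsilon=\min((e_r\cup e_q)\setminus\gamma_{\alpha_i})$. Moreover, if $u$ is the set of positions of the assignments of $r\cup q$ of level below $\beta_i$, then $u$ and $u\cup\{\alpha_i\}$ are closed. As $r$ has finitely many values, 1.7 applies to the groups $R_n(r,i)$. So the points $z$ satisfying (3) for this $r$ form a nonempty open subset $\prod_nZ_n(r)$ of $Y$. The set $O$ is the union of these sets.

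*$O\in N_{\beta_i}$.* Let $\zeta=N_{\beta_i}\cap\omega_1$. The model $N_{\beta_i}$ contains $D_k$, $Y$, $\alpha_i$, $\varepsilon$ and the assignments with index $j<i$. In particular, for $r\in D_k$ and $z\in Y$, the group in (3) is contained in $A_\zeta\oplus B_n^\zeta$. By (F3), we may replace $e_q$ in (3) by the finite set $e_q\cap\zeta$, which belongs to $N_{\beta_i}$. Then $O$ is defined from parameters in $N_{\beta_i}$.

*$y_i\in\overline O$.* Let $k'\ge k$. By the induction hypothesis, some $r\in D_{k'}\subseteq D_k$ fits $i$. By (2) and (F1), $y_i(n)\in Z_n(r)$ for all $n<k'$. Since every $Z_n(r)$ is nonempty, $O$ contains a point which agrees with $y_i$ below $k'$.

This proves the claim.

Now choose $k$ so that $q$ has no value $(n,a,b)$ with $n\ge k$, and take $r\in D_k$ which fits $l$. For $n<k$, the group $R_n^{r\cup q}$ is $e_{r\cup q}$-faithful by (2). For $n\ge k$ it equals $R_n(r,l)$, and so it is again $e_{r\cup q}$-faithful. Thus $r\cup q$ satisfies (C2), and by 2.5(2) it is a condition. $\square_{2.6}$

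### c. The generic embedding

**2.7 Lemma**: Let $\delta\in C\cup\{\omega_1\}$, $r\in Q_\delta$ and $\alpha<\delta$.

1. Some extension of $r$ in $Q_\delta$ has a cut with position $\alpha$.
2. Some extension of $r$ in $Q_\delta$ has an assignment with position $\alpha$.

*Proof*: We use induction on $\delta$. Suppose first that $r$ has a mark $(\delta',\beta')$ with $\alpha<\delta'$. Then $\delta'<\delta$. By the induction hypothesis, the members of $Q_{\delta'}$ with the required entry form a dense subset $D$ of $Q_{\delta'}$. Also $D\in N_{\delta'+1}\subseteq N_{\beta'}$. By 2.6, $r'\cup r\in Q$ for some $r'\in D$, and this condition lies in $N_\delta$. So both statements hold for any $r$ with a mark whose position exceeds $\alpha$.

(1) Assume that $r$ has no such mark. If $e_r\setminus\alpha\ne\emptyset$, add the cut $(\alpha,\min(e_r\setminus\alpha))$. Otherwise choose $\xi<\delta$ with $r,\alpha\in N_\xi$, and add the cut $(\alpha,N_\xi\cap\omega_1)$; here (C2) is preserved by (F3). In both cases the result is in $Q_\delta$.

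(2) With $\delta$ fixed, use induction on $\alpha$. By this induction and by (1), we may first extend $r$ within $Q_\delta$ so that it has assignments at all positions in $\operatorname{supp}(px_\alpha)$, and a cut $(\gamma_\alpha,\varepsilon)$. We may assume that the extended $r$ has no assignment with position $\alpha$ and no mark with position above $\alpha$.

Apply 1.7 to the groups $R_n^r$ and the assignments of $r$. It gives a nonempty open set $Z=\prod_nZ_n\subseteq Y(\varepsilon,w)$, where $w\in U$. Choose $\beta<\delta$ above all levels in $r$, with $r,\alpha\in N_\beta$. Since $U$ is large, some $y\in U\cap Z$ is generic over $N_\beta$. By elementarity there is such a $y$ in $N_{\beta+1}$. Then $r\cup\{(\alpha,\beta,y)\}\in Q_\delta$: (C2) holds because $y\in Z$, and (C3) and (C4) hold by the choice of $\beta$ and $y$. $\square_{2.7}$

**2.8 Lemma**: $Q$ is Cohen-preserving.

*Proof*: Let $M$, $r$ and $c$ be as in 2.2. By elementarity, we may assume that $M$ contains the chain and the other objects from which $Q$ was defined. Let $\delta=M\cap\omega_1$. Then $M\cap H(\aleph_1)=N_\delta\cap H(\aleph_1)$, so $\delta\in C$ and $Q\cap M=Q_\delta$.

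Let $\mathcal D$ be the countable family of the following sets:

- $E\cap M$, for each dense $E\subseteq Q$ in $M$;
- $D_{\dot O}=\{r'\in Q_\delta:\ r'\Vdash[c{\restriction}k]\subseteq\dot O\text{ for some }k\}$, for each name $\dot O\in M$ for a dense open subset of $\omega^\omega$.

Each member of $\mathcal D$ is dense in $Q_\delta$. For the first kind this is elementarity. For the second, let $r_0\in Q_\delta$. The set of $s\in\omega^{<\omega}$ such that some $r'\le r_0$ forces $[s]\subseteq\dot O$ is dense and belongs to $M$. It therefore contains an initial segment of $c$, and a witness $r'$ can be found in $M$.

The members of $\mathcal D$ are hereditarily countable, so $\mathcal D\subseteq N_\beta$ for some countable $\beta>\delta$. Let $q$ be $r$ together with the cut $(\delta,\delta)$ and the mark $(\delta,\beta)$. Since $r\in N_\delta$, $q$ is a condition, with (C2) following from (F3). Applying 2.6 to the extensions of $q$, we see that every member of $\mathcal D$ is predense below $q$. So $q$ is $(M,Q)$-generic and forces that $c$ is Cohen over $M[\dot G]$. $\square_{2.8}$

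This argument works for any countable family of dense subsets of $Q\cap M$. That is strong properness in the sense of Shelah [Sh-f, Ch. IX], which is known to preserve non-meager sets [Yo].

*Proof of 2.3*: Let $G\subseteq Q$ be generic. By 2.7, for each $\alpha$ some member of $G$ contains an assignment $(\alpha,\beta,y_\alpha)$. Any finitely many entries of $\bigcup G$ lie in a single condition. So this assignment is unique, and by (C2) and (F4) the rule $T(x_\alpha)=y_\alpha$ defines a homomorphism $T:A\to U$.

If $a\in A$ has height $n$, then $(*)$ at $\eta=0$ gives $T(a)(n)\ne0$, so $T(a)\notin p^{n+1}U$. Thus $T$ is a pure embedding. $\square_{2.3}$

## §3 The main results

### a. Purely universal groups without CH

We quote two standard theorems on iteration.

**3.1 Fact**:

1. Cohen-preserving forcings are proper and keep non-meager subsets of $\omega^\omega$ non-meager. A countable support iteration of Cohen-preserving forcings is Cohen-preserving. (See [Sh-f, Ch. XVIII, §3] and [BJ, §6.3]; this formulation is [ES, Theorem 3.19].)
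2. Assume GCH, and let $\langle P_i,\dot Q_i:i<\omega_2\rangle$ be a countable support iteration of proper forcings of cardinality at most $\aleph_1$. Then $P_{\omega_2}$ is proper and $\aleph_2$-c.c., and has a dense subset of cardinality at most $\aleph_2$. Each $P_i$ with $i<\omega_2$ preserves GCH. Every subset of $\omega_1$ in the final extension belongs to an intermediate one. (See [Sh-f, Ch. III, §4].)

**3.2 Theorem**: Assume that $V\models$ GCH, and for each prime $p$ let $U_p$ be the group $\bar B$ computed in $V$. There is a cardinal-preserving forcing extension in which $2^{\aleph_0}=\aleph_2$ and, for every $p$, $U_p$ is a purely universal separable $p$-group in $\aleph_1$.

*Proof*: By CH in $V$, $|U_p|=\aleph_1$, and $U_p$ is separable.

We first show that $U_p$ is large in every extension $V'$ of $V$ by a Cohen-preserving forcing. Let $w\in U_p$ and let $\varepsilon$ be a limit ordinal. The sequence of factors of $Y(\varepsilon,w)$ is in $V$. So each nonempty basic open set $Z\subseteq Y(\varepsilon,w)$ is the image of $\omega^\omega$ under a homeomorphism coded in $V$. This homeomorphism maps $\omega^\omega\cap V$ into $U_p\cap Z$. By 3.1(1), $\omega^\omega\cap V$ is non-meager in $V'$, and hence so is $U_p\cap Z$.

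Define a countable support iteration $\langle P_i,\dot Q_i:i<\omega_2\rangle$ of Cohen-preserving forcings of cardinality at most $\aleph_1$. At odd stages use Cohen forcing, which is Cohen-preserving. At an even stage $i$, a bookkeeping function supplies a prime $p$ and a separable $p$-group $A\in V[G_i]$ with universe $\omega_1$. By 3.1 and the previous paragraph, $V[G_i]$ satisfies CH and $U_p$ is large there. Let $Q_i$ be the forcing of 2.3 for $A$ and $U_p$.

Each intermediate model contains $\aleph_2$ groups with universe $\omega_1$. So the usual bookkeeping treats every such separable $p$-group, for every $p$, at some later stage.

By 3.1(2), cardinals are preserved and $2^{\aleph_0}\le\aleph_2$ in the final model. The Cohen reals give equality. Let $A$ be a separable $p$-group of cardinality at most $\aleph_1$ in the final model. After adding the direct summand $\bigoplus_{\omega_1}Z(p)$, we may assume that its universe is $\omega_1$. Then $A$ lies in an intermediate model, so at some stage it was purely embedded into $U_p$. Being a pure embedding is absolute. $\square_{3.2}$

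**3.3 Corollary**: In the model of 3.2, CH fails, and in every infinite cardinal $\lambda$ there are a purely universal separable $p$-group and a purely universal $p$-group for every $p$, as well as a purely universal torsion group.

*Proof*: By 0.1 the first two assertions are equivalent. The third follows by taking the direct sum over all primes.

The case $\lambda=\aleph_0$ is the main theorem of [HM], and $\lambda=\aleph_1$ is 3.2. For larger $\lambda$ we use [Ma, Theorem 3.6]: a purely universal $p$-group in an uncountable $\lambda$ exists if $\lambda^{\aleph_0}=\lambda$, or if $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$. By 3.1(2) and a count of names, the model satisfies $2^\mu=\mu^+$ for all uncountable $\mu$. So every successor cardinal $\lambda\ge\aleph_2$ satisfies the first hypothesis, and every uncountable limit cardinal satisfies the second. $\square_{3.3}$

The same model also handles ultrametric spaces with distances $2^{-n}$. These are essentially the trees with $\omega+1$ levels which serve as the prototype in [KjSh 447].

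**3.4 Corollary**: In the model of 3.2, among ultrametric spaces of cardinality at most $\aleph_1$ with nonzero distances in $\{2^{-n}:n<\omega\}$, there is one into which all the others embed isometrically.

*Proof*: Give $U_p$ the metric $2^{-\operatorname{height}(y-z)}$, and let $X$ be a space in the class. For each $n$, attach distinct basis elements of $B_n$ to the classes of the equivalence relation $d(s,t)<2^{-n}$. Let $s^*(n)$ be $p^n$ times the basis element attached to the class of $s$. Then $s^*\in\bar B$, and if $d(s,t)=2^{-n}$ then $s^*-t^*$ has height $n$ in $\bar B$. Put all the $s^*$ into a pure subgroup of $\bar B$ of cardinality $\aleph_1$, and embed that subgroup purely into $U_p$. $\square_{3.4}$

### b. Non-existence without club guessing

A **predictor** consists of an infinite set $I\subseteq\omega$ and functions $\pi_n:\omega^n\to\omega$ for $n\in I$. It **predicts** $f\in\omega^\omega$ if $f(n)=\pi_n(f{\restriction}n)$ for all but finitely many $n\in I$. Blass's **evasion number** $\mathfrak e$ is the least size of a family of functions which no single predictor predicts. Martin's Axiom implies $\mathfrak e=2^{\aleph_0}$ [Bl, §10].

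The counterexample below has prescribed splitting levels, a device used for metric spaces in [KjSh 827].

**3.5 Theorem**: If $\mathfrak e>\aleph_1$, then there is no purely universal separable $p$-group in $\aleph_1$.

*Proof*: Let $G$ be a separable $p$-group of cardinality $\aleph_1$, written as the union of an increasing chain $\langle G_\alpha:\alpha<\omega_1\rangle$ of countable subgroups. Fix injections
$$j_{\alpha,n}:(G_\alpha+p^{n+1}G)/p^{n+1}G\longrightarrow\omega.$$
For $g\in\overline{G_\alpha}=\bigcap_n(G_\alpha+p^nG)$, let $f_{\alpha,g}(n)=j_{\alpha,n}(g+p^{n+1}G)$. If $g\ne g'$ are in $\overline{G_\alpha}$, then $f_{\alpha,g}$ and $f_{\alpha,g'}$ first differ at the height of $g-g'$. There are at most $\aleph_1$ of these functions, so a single predictor $(I,\langle\pi_n\rangle)$ predicts them all.

Let $K$ be the torsion subgroup of $\prod_{n\in I}Z(p^{n+1})$, and let $K_0=\bigoplus_{n\in I}Z(p^{n+1})$. The height of an element of order $p$ in $K$ is its first nonzero coordinate, and so belongs to $I$. Also $K=K_0+p^nK$ for every $n$. Choose a pure subgroup $A\le K$ of cardinality $\aleph_1$ which contains $K_0$ and has uncountable socle $A[p]$. By purity, $A=K_0+p^nA$ for every $n$.

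Suppose that $T:A\to G$ is a pure embedding. Choose $\alpha$ with $T(K_0)\subseteq G_\alpha$. Then $T(A)\subseteq\overline{G_\alpha}$. For $a\in A[p]$ write $f_a=f_{\alpha,T(a)}$, and choose $k_a$ such that $f_a$ is predicted correctly at all $n\in I\setminus k_a$.

Since $A[p]$ is uncountable, there are distinct $a,a'\in A[p]$ with $k_a=k_{a'}=k$ and $f_a{\restriction}k=f_{a'}{\restriction}k$. Let $n$ be the height of $a-a'$, so that $n\in I$. As $T$ preserves heights, $f_a$ and $f_{a'}$ first differ at $n$. Hence $n\ge k$, and
$$f_a(n)=\pi_n(f_a{\restriction}n)=\pi_n(f_{a'}{\restriction}n)=f_{a'}(n),$$
a contradiction. $\square_{3.5}$

### c. The case $n=1$

**3.6 Corollary**: Assume that ZFC is consistent. The statement

> for every $n\ge1$, there is a purely universal separable $p$-group in $\aleph_n$ iff $2^{\aleph_0}\le\aleph_n$

is independent of ZFC, and even of ZFC + $2^{\aleph_0}=\aleph_2$. It follows from Martin's Axiom. The same holds with "separable" omitted.

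*Proof*: By [KjSh 455], the statement holds iff either CH holds or there is no purely universal separable $p$-group in $\aleph_1$. By 3.5 this is so under Martin's Axiom, which is consistent with $2^{\aleph_0}=\aleph_2$. It fails in the model of 3.2. The last sentence follows from 0.1. $\square_{3.6}$

The countable support iteration gives $2^{\aleph_0}=\aleph_2$. We leave open whether a purely universal $p$-group in $\aleph_1$ is consistent with $2^{\aleph_0}>\aleph_2$.

## References

[Ba] J. E. Baumgartner, Applications of the proper forcing axiom, in **Handbook of Set-Theoretic Topology**, North-Holland, 1984.

[BJ] T. Bartoszyński and H. Judah, **Set Theory: On the Structure of the Real Line**, A K Peters, 1995.

[Bl] A. Blass, Combinatorial cardinal characteristics of the continuum, in **Handbook of Set Theory**, Springer, 2010.

[ES] M. Elekes and J. Steprāns, Haar null sets and the consistent reflection of non-meagreness, arXiv:1109.6164.

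[Fu] L. Fuchs, **Infinite Abelian Groups**, vols. I and II, Academic Press, 1970 and 1973.

[Fu2] L. Fuchs, **Abelian Groups**, Springer, 2015.

[HM] I. Herzog and M. Mazari-Armida, A countable universal torsion abelian group for purity, arXiv:2208.13913.

[KjSh 447] M. Kojman and S. Shelah, The universality spectrum of stable unsuperstable theories, arXiv:math/9201253.

[KjSh 455] M. Kojman and S. Shelah, Universal abelian groups, **Israel J. Math.** 92 (1995), 113–124.

[KjSh 827] M. Kojman and S. Shelah, Almost isometric embeddings of metric spaces, arXiv:math/0406530.

[Ma] M. Mazari-Armida, A model theoretic solution to a problem of László Fuchs, arXiv:2005.07120.

[Sh-f] S. Shelah, **Proper and Improper Forcing**, second edition, Springer, 1998.

[Sh 100] S. Shelah, Independence results, **J. Symbolic Logic** 45 (1980), 563–573.

[Sh 552] S. Shelah, Non-existence of universals for classes like reduced torsion free abelian groups under embeddings which are not necessarily pure, arXiv:math/9609217.

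[Sh 622] S. Shelah, Non-existence of universal members in classes of abelian groups, **J. Group Theory** 4 (2001), 169–191.

[ShSt] S. Shelah and J. Steprāns, Universal graphs and functions on $\omega_1$, **Ann. Pure Appl. Logic** 172 (2021).

[To] S. Todorčević, **Partition Problems in Topology**, American Mathematical Society, 1989.

[Yo] T. Yorioka, Two preservation theorems of strongly proper forcing notions, **RIMS Kôkyûroku**.
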